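\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\gX}{\mathfrak X}
\newcommand{\gY}{\mathfrak Y}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gs}{\mathfrak s}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ob}{\mathcal O^\flat}
\newcommand{\CC}{\mathbb C}
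\newcommand{\FF}{\mathbb F}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ph}{\varphi}
\newcommand{\tr}{\mathsf t}
\newcommand{\Xcan}{\mathfrak X[0,p/(p+1))}

\begin{document}

\title[Canonical Subgroup]{The canonical subgroup: its exact extent on Siegel varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11G18, 14G22; Secondary 11F85, 14L05}
\keywords{Canonical subgroup, Siegel modular variety, Hasse--Witt operator.}
\maketitle

\section{Introduction}

\noindent Katz and Lubin attached a canonical subgroup of order $p$ to every elliptic curve whose Hasse invariant has valuation less than $p/(p+1)$ \cite[Thm.~3.1]{Katz}. Goren and Kassaei \cite[Thm.~A]{GK1} treated this subgroup as a section to the covering of level $\Gamma_0(p)$. For a class of curves that includes the modular curves, they proved that the section exists up to the Katz--Lubin bound, and also that it extends to no larger connected region. They proposed to carry the theory over to higher dimensions.

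In higher dimensions the existence theorems have mostly been stated in terms of the Hodge height $\Hdg$, the truncated valuation of the determinant of the Hasse--Witt matrix. After work of Abbes--Mokrane \cite{AM}, Andreatta--Gasbarri \cite{AG}, Tian \cite{Tian}, Fargues \cite{Far} and others, Hattori \cite{Ha1,Ha2} reached the range $\Hdg<p/(p+1)$ for all $p$. Nath \cite{Nath} has recently developed a version for reductive groups, which gives the same range for $p$-divisible groups over perfectoid rings. Products of elliptic curves show both that the constant cannot be raised and that the determinant is too coarse an invariant. On Hilbert modular varieties, Goren and Kassaei \cite{GK2} obtained a larger region, defined by partial Hasse invariants, together with an optimality statement.

In this article we prove existence and maximality for Siegel varieties of every genus and for every $p$. We find the largest connected region around the ordinary locus that can be described by the Hasse--Witt operator and over which the section exists. We also show that, in genus at least $2$, there is no largest region if arbitrary shapes are allowed.

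\medskip

\noindent Fix $g\ge1$ and an integer $N\geq3$ prime to $p$. Let $X/\cO_{\CC_p}$ be the moduli scheme of principally polarized abelian schemes of dimension $g$ with symplectic level $N$ structure. Let $\gX$ be the generic fibre of its $p$-adic completion, viewed as a Berkovich space. Let $\pi\colon\gY\to\gX$ be the finite \'etale covering that classifies Lagrangian subgroups $H\subset A[p]$.

A geometric point $P$ of $\gX$ gives an abelian scheme $A/\cO_C$, where $C\supseteq\CC_p$ is complete and algebraically closed. Its \emph{Hasse--Witt operator} is the $p$-linear Frobenius $F$ of the free $\cO_C/p$-module $\cH=H^1(A,\cO_A)/p$. Write $\val\colon\cO_C/p\to[0,1]$ for the truncated valuation, with $\val(p)=1$. The valuation of a vector or a matrix is the least valuation of an entry, and a vector is \emph{primitive} if its valuation is $0$. We define
\begin{equation}\label{eq:nu}
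\nu(\cH,F)=\frac1{p+1}\,\sup_{v,\lambda}\Big\{\val(Fv)+p\val(\lambda\circ F)-2p\val(\lambda(v))\Big\},
\end{equation}
where $v\in\cH$ and $\lambda\in\cH^\vee$ run over primitive vectors, and we put $\nu_\gX(P)=\nu(\cH,F)$. For an interval $I$, let $\gX I$ be the locus where $\nu_\gX\in I$.

Call the valuations $a_1,\dots,a_g\in[0,1]$ of the elementary divisors of $F$ the \emph{exponents} of $P$, and let $a(P)$ be the largest. It follows at once from \eqref{eq:nu} that
\begin{equation}\label{eq:compare}
\tfrac p{p+1}\,a(P)\le\nu_\gX(P)\le a(P)\le\min\{1,a_1+\dots+a_g\}=\Hdg(P).
\end{equation}
For $g=1$, the function $\nu_\gX$ is the Hodge height.

The \emph{leaf} of $P$ is the set of points of $\gX$ that underlie a geometric point, over an extension of $C$, whose Hasse--Witt operator is isomorphic to that of $P$. A \emph{Hasse--Witt domain} is an analytic domain of $\gX$ (for example, an open subset) that contains the leaf of each of its geometric points. Any domain defined by conditions on $\Hdg$, on the exponents, or on the iterates of $F$ is of this kind. The next theorem is proved in \S\ref{sec:main}.

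\begin{thmA}
The open set $\Xcan$ is a connected Hasse--Witt domain, and $\pi$ has exactly one section over it,
\[\gs\colon\Xcan\to\gY.\]
If $\nu_\gX(P)=p/(p+1)$, then $\pi$ has no section over any analytic domain containing the leaf of $P$. Consequently, every connected Hasse--Witt domain that meets $\Xcan$ and carries a section to $\pi$ is contained in $\Xcan$.
\end{thmA}

By \eqref{eq:compare}, a canonical subgroup exists as soon as \emph{each} exponent, rather than their sum, is less than $p/(p+1)$. For $g\ge2$ this includes abelian schemes whose Hasse invariant vanishes modulo $p$. The region is larger still: on abelian schemes with real multiplication unramified at $p$ it is exactly the region of \cite{GK2}; see \S\ref{sec:app}.

Let $Q=(A,H)$ be a geometric point of $\gY$ over $\Xcan$. We call $Q$ \emph{canonical} if it is in the image of $\gs$, and \emph{anti-canonical} if $H(C)$ is a complement of the canonical subgroup. Put $Q^w=(A/H,A[p]/H)$. The following generalization of a part of \cite[Thm.~B]{GK1} is proved in \S\ref{sec:inv}.

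\begin{thmB}
Let $Q=(A,H)$ lie over $P\in\Xcan$, and let $a_1,\dots,a_g$ be the exponents of $P$.
\begin{enumerate}
\item If $Q$ is canonical, then $\omega_H\cong\bigoplus_i\cO_C/p^{1-a_i}$, and $H$ is the kernel of Frobenius modulo $p^{1-a(P)}$.
\item If $Q$ is canonical, then $Q^w$ is anti-canonical if and only if $\nu_\gX(P)<1/(p+1)$. In that case $\nu_\gX(\pi Q^w)=p\,\nu_\gX(P)$.
\item If $Q$ is anti-canonical, then $Q^w$ is canonical and $\nu_\gX(\pi Q^w)=\nu_\gX(P)/p$.
\end{enumerate}
\end{thmB}

For curves, no restriction on the shape of the competing regions is needed. At the end of \S\ref{sec:main} we show that this is special to dimension one, because the analytic continuation of the canonical subgroup is otherwise multi-valued.

\begin{thmC}
Let $g\ge2$. There are two connected open sets containing $\Xcan$, and an extension of $\gs$ to each of them, such that the two extensions differ at a common point. Hence there is no largest connected open set to which $\gs$ extends.
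\end{thmC}

The local equations $t=x+y^e+\cdots$, $xy=\varpi$ of \cite{GK1} are replaced here by exact equations between symmetric matrices over the tilt. Our construction of the subgroup, by lifting the conjugate filtration to a Frobenius-stable submodule, is Hattori's method \cite{Ha1}; Nath \cite{Nath} phrases it as a contraction on a flag variety. The new point is to measure the contraction with a square root of the Hasse--Witt matrix, which leads to \eqref{eq:nu}. The periods used in \S\ref{sec:main} are modelled on the Hodge--Tate periods of \cite{Sch} and the pseudocanonical subgroups of \cite{CHJ}. The proof of maximality ends with a degree argument on a circle, as does the one in \cite{GK1}, which was inspired by Coleman. To get there we move generically inside a leaf and differentiate along it. We treat only Siegel varieties; in particular we do not recover the results of \cite{GK1} on general Shimura curves.

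\section{Background material}

\subsection{Analytic spaces and tilting}
The space $\gX$ is compact and Hausdorff. We use two facts from \cite[\S3]{Ber}: smooth morphisms are open, and an \'etale morphism that is injective on geometric points is an open immersion.

For $C$ as above, let $C^\flat$ be its tilt, with valuation ring $\Ob$, maximal ideal $\gm$ and residue field $k$. Let $\WW$ denote Witt vectors. Fix a generator $\tilde u$ of the kernel of $\WW(\cO_{\CC_p^\flat})\to\cO_{\CC_p}$, and let $u$ be its reduction modulo $p$. Then $\Ob/u=\cO_C/p$. On $C^\flat$ we use the untruncated valuation with $\val(u)=1$.

A \emph{test ring} is a perfect, flat, $u$-adically complete $\Ob$-algebra $S$. Its untilt is $S^\sharp=\WW(S)/\tilde u$. The rings $S[1/u]$ and $S^\sharp[1/p]$ have the same Berkovich spectrum, which we denote by $\cM(S)$, and the same finite \'etale coverings. Passing from an affinoid algebra of characteristic $p$ to its completed perfection also preserves the spectrum and the finite \'etale coverings \cite[\S3]{KL}. An \emph{$S$-point} of $X$ is a morphism $\Spf S^\sharp\to X$. It induces a continuous map $\cM(S)\to\gX$. There is an $S$-point for which this map is surjective: cover the formal scheme by finitely many affines that are \'etale over a torus, and extract all $p$-power roots of the coordinates.

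We write $\ph$ for Frobenius, applied to matrices entry by entry, and $\Sym_g$ for the symmetric $g\times g$ matrices. We shall use Lang's theorem in the following form: the map $h\mapsto h^\tr\ph(h)$ is a finite \'etale covering of $\GL_g$ over $\FF_p$.

\subsection{Dieudonn\'e theoretic input}
The following results are taken from \cite[Thms.~14.4.1, 17.5.2]{SW2} and \cite[\S4]{ALB}. For an abelian scheme, $\MM$ is the first prismatic cohomology, and the comparisons are those of \cite[Thm.~1.8]{BS}.

\begin{thm}\label{thm:D}
Let $S$ be a test ring. There is an anti-equivalence $G\mapsto\MM(G)$ from $p$-divisible groups over $S^\sharp$ to finite projective $\WW(S)$-modules $\MM$ with a semilinear map $\ph$ such that $\tilde u\MM\subseteq\ph(\MM)$. It commutes with base change. Principal polarizations correspond to perfect alternating pairings with $\langle\ph m,\ph m'\rangle=\tilde u\,\ph\langle m,m'\rangle$. Put $M=\MM/p\MM$. Then, functorially:
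\begin{enumerate}
\item $\ph^*\MM\otimes A_{\rm cris}(S^\sharp/p)$ is the crystalline Dieudonn\'e module of $G$ modulo $p$.
\item $\MM/\ph(\MM)\cong\omega_G$ and $\ph(\MM)/\tilde u\MM\cong\operatorname{Lie}G^\vee$. The action of $\ph$ on $\ph(M)/uM$ is the Hasse--Witt operator.
\item If $S=\Ob$, or if $G$ comes from an abelian scheme, the local system $\Hom(G[p],\FF_p)$ on $S^\sharp[1/p]$ corresponds to the local system of $\ph$-invariants of $M[1/u]$, compatibly with pairings.
\end{enumerate}
\end{thm}

For an $S$-point $P$ of $X$ we denote the resulting module by $M(P)$. By (3) and \cite[Prop.~4.1.1]{Katz}, lifts of $P$ to $\gY$ correspond to Lagrangian direct summands $D\subset M(P)[1/u]$ with $\ph^*D\cong D$. For a geometric point we put $\VV=M(P)[1/u]^{\ph=1}$. The subspace corresponding to $H$ is then $H^\perp\otimes C^\flat$, where $H^\perp\subset\VV$ is the annihilator of $H(C)$.

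Let $M$ be a projective module of rank $2g$ over an $\Ob$-algebra, with a perfect alternating pairing and a $p$-linear map such that $\langle\ph m,\ph m'\rangle=u\langle m,m'\rangle^p$. A \emph{frame} is a row $f=(f_1,\dots,f_g)$ of elements of $M$ with $\langle f_i,f_j\rangle=0$ and $\langle f_i,\ph f_j\rangle=\delta_{ij}$. Then $(f,\ph f)$ is a symplectic basis, and pairing against it gives
\begin{equation}\label{eq:frame}
\ph^2f=(\ph f)\,T-uf,\qquad T=\big(\langle f_i,\ph^2f_j\rangle\big).
\end{equation}
Since $\langle\ph^2f_i,\ph^2f_j\rangle=0$, we have $u(T-T^\tr)=0$. So $T$ is symmetric over a test ring. Conversely, \eqref{eq:frame} defines a framed module $M_T$ for every symmetric $T$. Its Hasse--Witt operator is $v\mapsto T\ph(v)$ modulo $u$.

For symmetric $y$ we have
\begin{equation}\label{eq:step}
\ph(\ph f-fy)=(\ph f)(T-\ph(y))-uf.
\end{equation}
Hence the Lagrangian spanned by $\ph f-fy$ is $\ph$-stable, with $\ph$ acting by the matrix $x$, if and only if
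\begin{equation}\label{eq:model}
T=x+\ph(y),\qquad yx=u.
\end{equation}

\begin{lem}\label{lem:frames}
\begin{enumerate}
\item Over a test ring, every frame of $M/\gm M$ lifts to $M$.
\item For a geometric point $P$, the module $M(P)$ has a frame. Its span can be chosen complementary to a given Lagrangian direct summand.
\end{enumerate}
\end{lem}

\begin{proof}
The pair $(S,\gm S)$ is henselian and the symplectic group is smooth, so the symplectic basis attached to the frame lifts. Its first half $f$ satisfies $\beta=(\langle f_i,\ph f_j\rangle)\equiv1$. The equation $h^\tr\beta\ph(h)=1$ is \'etale, so it has a solution $h\equiv1$, and $fh$ is a frame.

On $M(P)/\gm M(P)$, the kernel and image of $\ph$ are Lagrangian, since up to a Frobenius twist they are the Hodge and conjugate filtrations. Choose a Lagrangian transversal to both and to the given one. On it the form $\langle\cdot,\ph\,\cdot\rangle$ is nondegenerate, so it has an orthonormal basis by Lang's theorem. Now apply (1).
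\end{proof}

The next two lemmas allow us to realize families of matrices inside $X$.

\begin{lem}\label{lem:family}
Let $P$ be a geometric point with $M(P)=M_T$. Let $S$ be a test ring and let $T'\in\Sym_g(S)$ satisfy $T'\equiv T\pmod{\gm S}$. Then there is an $S$-point $P'$ with $M(P')\cong M_{T'}$. Every $\Ob$-algebra map $S\to\Ob$ that sends $T'$ to $T$ sends $P'$ to $P$, compatibly with the frames.
\end{lem}

\begin{proof}
Let $G$ be the $p$-divisible group of $P$, and $\MM=\MM(G)$. Lift $(\ph f,f)$ to a basis $(\tilde e,\tilde f)$ of $\MM$ with the same standard Gram matrix. The Lagrangian $\ph(\MM)/\tilde u\MM$ is spanned by $\tilde e+p\tilde fs$ for a symmetric matrix $s$, and after changing $\tilde e$ we may assume $s=0$. The matrix of $\ph$ is then $\Phi=\diag(1,\tilde u)\gamma$ with $\gamma$ symplectic. Define
\[\Phi'=\diag(1,\tilde u)\begin{pmatrix}1&[T-T']\\0&1\end{pmatrix}\gamma,\]
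with Teichm\"uller lifts taken entry by entry. By Theorem~\ref{thm:D}, $\Phi'$ defines a principally polarized $p$-divisible group $G'$ over $S^\sharp$, whose module modulo $p$ is $M_{T'}$.

We compare $G$ and $G'$ by Dwork's trick. We have $\Phi'\equiv\Phi$ modulo $[\varpi]$ for some $\varpi\in\gm$. Put $\Psi_n=\ph(\Phi)\cdots\ph^n(\Phi)$, and define $\Psi'_n$ likewise. In $A_{\rm cris}$, the element $\ph^n(\tilde u)$ is $p$ times a unit for $n\geq1$. Therefore
\[\Psi_n'\Psi_n^{-1}-\Psi'_{n-1}\Psi_{n-1}^{-1}=\Psi'_{n-1}\ph^n(\Phi'-\Phi)\Psi_n^{-1}\]
has entries in $p^{-n}[\varpi]^{p^n}A_{\rm cris}$. A power of $[\varpi]$ is divisible by $p$, so $\Psi'_n\Psi_n^{-1}$ converges. The limit $\Theta$ is symplectic, satisfies $\ph(\Phi')\ph(\Theta)=\Theta\ph(\Phi)$, and is the identity over $\WW(S/\gm S)[1/p]$.

Over $S^\sharp/p=S/u$ the crystalline Dieudonn\'e functor is fully faithful up to isogeny \cite[Thm.~A]{SW1}. So $\Theta$ comes from a polarized quasi-isogeny between $G$ and $G'$ over $S/u$. This is an isomorphism over $S/\gm S$ and hence, by finite presentation, over $S/\varpi'$ for some $\varpi'\in\gm$ dividing $u$. The Serre--Tate theorem gives a deformation $P'$ of the constant point $P$ over $S/\varpi'$ with $p$-divisible group $G'$. Wherever $T'$ specializes to $T$ we have $\Phi'=\Phi$ and $\Theta=1$, which proves the last assertion.
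\end{proof}

\begin{lem}\label{lem:isotrivial}
Let $k'$ be an algebraically closed extension of $k$, and let $T\in\Sym_g(k')$. There are $P_0\in X(\cO_{\CC_p})$ and an integer $m\ne0$ such that $M_{\mu^mT}$ is isomorphic over $k'[\mu^{\pm1}]$ to the base change of $M(P_0)$.
\end{lem}

\begin{proof}
Here $u=0$, and $\ph$ has Lagrangian kernel and image on $M_T$. Taking Verschiebung to be the adjoint of $\ph$, we get the Dieudonn\'e module of a polarized truncated Barsotti--Tate group of level one. By Oort's classification \cite[Thms.~1.2, 9.4]{Oort}, it is one of $2^g$ standard modules defined over $\FF_p$, each of which comes from a principally polarized abelian variety over $\overline\FF_p$. Lifting that variety gives $P_0$.

A standard module has a symplectic basis $e_{\pm1},\dots,e_{\pm g}$ with $\ph e_{-i}=0$ and $\ph e_i=\pm e_{\tau(i)}$ for $i>0$, where $\tau$ is a signed permutation. Since $p$ is not an eigenvalue of $\tau$, there are integers $n_i=-n_{-i}$ and $r\ne0$ with $n_{\tau(i)}=pn_i+(p+1)r$ for $i>0$. The symplectic map $\theta\colon e_i\mapsto\mu^{n_i}e_i$ satisfies $\theta\ph=\mu^{(p+1)r}\ph\theta$. If $f$ is the frame of $M_T$ and $f'=\mu^r\theta f$, then
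\[\ph f'=\mu^{-r}\theta\ph f,\qquad \ph^2f'=\mu^{-(2p+1)r}\theta\ph^2f.\]
Thus $f'$ is a frame of $M_T\otimes k'[\mu^{\pm1}]$ with matrix $\mu^{-2pr}T$.
\end{proof}

\subsection{A measure of singularity}
The expression in braces in \eqref{eq:nu} is a continuous function on the product of two projective bundles over $\gX$, as one sees by lifting the matrix of $F$ on a finite formal affine cover. The projection to $\gX$ is proper and open, and $C$-points are dense in its geometric fibres. Hence $\nu_\gX$ is a well defined continuous function on $\gX$. So is $a=\sup_v\val(Fv)$. By \eqref{eq:compare}, $\gX[0,0]$ is the ordinary locus.

Every symmetric bilinear form over $\Ob$ is an orthogonal sum of scalar multiples of perfect forms, also when $p=2$. Indeed, after scaling, a nonzero form is nonzero modulo $\gm$, and a lift of a complement of the radical of its reduction splits off. So every $T\in\Sym_g(\Ob)$ with $\det T\ne0$ can be written as
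\[T=\Gamma^\tr J\Gamma,\qquad\Gamma=\alpha\kappa,\]
where $\kappa,J\in\GL_g(\Ob)$, and $\alpha=\diag(\alpha_i)$ commutes with $J$. We call $\Gamma$ a \emph{root} of $T$. The exponents of $T$ are $a_i=2\val(\alpha_i)$. Put
\[\sigma=\kappa^{-\tr}\ph(\kappa)^{-1},\qquad
\ell=u^{p/2}\,\Gamma^{-\tr}\ph(\Gamma)^{-1}=u^{p/2}\alpha^{-1}\sigma\alpha^{-p},\]
and define $\rho(T)$ by
\begin{equation}\label{eq:rho}
(p+1)\rho(T)=p-2\val(\ell)=\max_{i,j}\{a_i+pa_j-2\val(\sigma_{ij})\}.
\end{equation}
Thus $\rho(T)<p/(p+1)$ if and only if $\ell\equiv0\pmod\gm$. In that case all $a_i<1$, because every column of $\sigma$ contains a unit. Note also that $\rho(\ph T)=p\rho(T)$.

\begin{lem}\label{lem:rho}
\begin{enumerate}
\item The number $\rho(T)$ is independent of the root. If all $a_i\le1$, it is the invariant $\nu$ of the operator $v\mapsto T\ph(v)$ modulo $u$.
\item Let $T'=\Gamma^\tr\xi\Gamma$ with $\xi$ symmetric and $\xi\equiv J\pmod\gm$. Then $T'$ has a root $n\Gamma$ with $n\in\GL_g(\Ob)$, it has the same exponents as $T$, and $\rho(T')=\rho(T)$.
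\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the expression in \eqref{eq:nu} over $\Ob$, without truncation. In terms of the primitive vectors $s=\kappa\ph(v)$ and $t=\kappa\lambda^\tr$, it is
\[\val(\alpha^2s)+p\val(\alpha^2t)-2\val(s^\tr\sigma\ph(t)).\]
The standard basis vectors give the terms of \eqref{eq:rho}. For general $s,t$, choose $i,j$ minimizing $\val(s_i\sigma_{ij}t_j^p)$. The expression is at most
\[a_i+\val(s_i)+pa_j+p\val(t_j)-2\val(s_i\sigma_{ij}t_j^p)\le a_i+pa_j-2\val(\sigma_{ij}).\]
So the untruncated supremum is $(p+1)\rho(T)$. If all $a_i\le1$, truncation affects only the pairs with $\val\lambda(v)>1$. For these the expression is negative, whether truncated or not.

(2) Group equal entries of $\alpha$ into blocks, in order of increasing valuation. Then $J$ is block diagonal. Block elimination gives $\xi=n^\tr J'n$, with $J'\in\GL_g(\Ob)$ block diagonal and $n$ integral and block upper unipotent. The matrix $\alpha^{-1}n\alpha$ is integral and unipotent, so $n\Gamma=\alpha(\alpha^{-1}n\alpha)\kappa$ is a root of $T'$. This change of root replaces $\ell$ by $n^{-\tr}\ell\ph(n)^{-1}$, which has the same valuation.
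\end{proof}

Under the substitution $x=\Gamma^\tr\xi\Gamma$, the equations \eqref{eq:model} become
\begin{equation}\label{eq:xi}
\xi+\ell\,\ph(\xi)^{-1}\ell^\tr=J.
\end{equation}

\section{Main Theorem}\label{sec:main}

\noindent We first describe some open subsets of $\gY$ on which $\pi$ is an open immersion. We then show that the image of one of them contains $\Xcan$, and finally we study sections over a leaf.

Let $\gX'\supseteq\Xcan$ be the open set where $a(P)<1$, and put $\epsilon(P)=(1-a(P))/2$. Let $P$ be a geometric point of $\gX'$, with $M=M(P)$, and put $\Lambda=\VV\otimes\Ob$. A \emph{lift} is a direct summand $W\subset M$ of rank $g$ with $W+uM=\ph(M)$. For example, the span of $\ph f$ is a lift for every frame $f$. The subspace $W[1/u]\subset\VV\otimes C^\flat$ defines an $\Ob$-point $[W]$ of the Grassmannian of $\VV$.

\begin{lem}\label{lem:period}
The reduction of $[W]$ modulo $u^{\epsilon(P)}$ is independent of the lift.
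\end{lem}

\begin{proof}
The $\ph$-orbits in $M$ are bounded, so $M\subseteq\Lambda$. The values $c$ of the pairing on $\VV$ satisfy $c=uc^p$, so $\val(c)\ge-1$. Since $M$ is self-dual, it follows that $u\Lambda\subseteq M$.

Write a primitive vector of $W$ as $v=u^rv_0$, with $v_0$ primitive in $\Lambda$. Then $\ph(v)\in u^{pr-1}M$. On the other hand, $\ph(v)$ has valuation at most $a(P)$ in $M$. Hence $r\le(1+a(P))/p\le1-\epsilon(P)$. Any other lift $W'$ contains $v+um$ for some $m\in M$. So $W'[1/u]$ contains $v_0+u^{1-r}m$, which is congruent to $v_0$ modulo $u^{\epsilon(P)}\Lambda$.
\end{proof}

In particular the reduction $\overline W(P)\subset\VV\otimes k$ is well defined. Let $\Gr$ be the Grassmannian of $g$-planes in $\FF_p^{2g}$. Let $Z\subset\Gr_{\overline\FF_p}$ be a closed subvariety that contains exactly one $\FF_p$-point $D_0$. For an isomorphism $\iota\colon\VV\to\FF_p^{2g}$, let $\delta(P,\iota)$ be the largest $r\le\epsilon(P)$ such that $\iota[W]$ lies on $Z$ modulo $u^r$. Let $\cV_Z\subset\pi^{-1}(\gX')$ be the set of $(P,H)$ such that
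\[\max\{\delta(P,\iota):\iota H^\perp=D_0\}>\max\{\delta(P,\iota):\iota H^\perp\ne D_0\}.\]
For $Z=\{D_0\}$ this is the set $\cV$ of $(P,H)$ with $\overline W(P)=H^\perp\otimes k$. Every $\cV_Z$ contains $\cV$. Only $\cV$ is needed for Theorem A.

\begin{prop}\label{prop:open}
The set $\cV_Z$ is open, and $\pi\colon\cV_Z\to\gX$ is an open immersion.
\end{prop}

\begin{proof}
Choose an $S$-point such that $\cM(S)\to\gX$ is surjective. This is a quotient map of compact Hausdorff spaces, and so is its base change to the finite \'etale covering that classifies $\iota$. The direct summand $\ph(M)/uM$ lifts to a direct summand $W$ over $S$. The valuations of the equations of $Z$ at the normalized Pl\"ucker coordinates of $\iota[W]$ are continuous on the covering of $\cM(S)$. Hence $\delta$ is continuous on the covering of $\gX'$, and $\cV_Z$ is open. By its definition, $\cV_Z$ has at most one point over each geometric point of $\gX$.
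\end{proof}

\begin{prop}\label{prop:exist}
Let $P$ be a geometric point of $\Xcan$. Choose any frame, with matrix $T$, and any root of $T$. Then \eqref{eq:xi} has a unique symmetric solution $\xi\in\GL_g(\Ob)$. It satisfies $\xi\equiv J\pmod\gm$, and the corresponding point of $\gY$ lies in $\cV$.
\end{prop}

\begin{proof}
The exponents of $T$ are less than $1$ by \eqref{eq:compare}, so $\val(\ell)>0$ by Lemma~\ref{lem:rho}. The map $\xi\mapsto J-\ell\ph(\xi)^{-1}\ell^\tr$ preserves the symmetric matrices in $\GL_g(\Ob)$, and it raises the valuation of differences by at least $2\val(\ell)$. So it has a unique fixed point $\xi$, and $\xi\equiv J$. Let $H^\perp\otimes C^\flat$ be the corresponding Lagrangian.

Let $\xi_1=J,\xi_2,\dots$ be the orbit of $J$, and let $W$ be the span of $\ph f$. By \eqref{eq:step}, $\ph^n(W[1/u])$ is spanned by $\ph f-fy_n$, where $y_n=u(\Gamma^\tr\xi_n\Gamma)^{-1}$. These subspaces converge to $H^\perp\otimes C^\flat$. Thus $\ph^n\overline W(P)=H^\perp\otimes k$ for large $n$, and therefore $\overline W(P)=H^\perp\otimes k$.
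\end{proof}

\begin{cor}\label{cor:section}
The inverse of $\pi|_{\cV}$ gives a section $\gs$ over $\Xcan$.\qed
\end{cor}

\begin{prop}\label{prop:connected}
The set $\Xcan$ is connected.
\end{prop}

\begin{proof}
Let $P$ be a geometric point of it, with matrix $T=\kappa^\tr\alpha J\alpha\kappa$, and let $\eta>0$ be a small rational number. Replace each distinct non-unit entry $\alpha_i$ of $\alpha$ by a variable on the annulus $\eta\le\val\le\val(\alpha_i)$. This does not change $T$ modulo $\gm$. Lemma~\ref{lem:family}, applied to the completed perfection of the product of these annuli, gives a connected family through $P$. By \eqref{eq:rho}, we have $\nu_\gX\le\nu_\gX(P)$ on the whole family, and $\nu_\gX\le2\eta$ at some point of it.

Since $\gX$ is compact, the closure of the component of $P$ meets the ordinary locus, and hence so does the component itself. The ordinary locus is connected, as it is the generic fibre of a smooth formal scheme with irreducible special fibre \cite[Ch.~IV, \S5]{FC}.
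\end{proof}

The next proposition gives both uniqueness and maximality.

\begin{prop}\label{prop:leaf}
Let $P$ be a geometric point with $\nu_\gX(P)\le p/(p+1)$. Suppose that $\pi$ has a section over an analytic domain containing the leaf of $P$. Then $\nu_\gX(P)<p/(p+1)$, and the section agrees with $\gs$ at some point of the leaf.
\end{prop}

\begin{proof}
Choose $T\in\Sym_g(\Ob)$ that represents the Hasse--Witt operator of $P$. In an orthogonal decomposition of $T$ we may replace any scalar divisible by $u$ with $u$ itself. So we may assume that $\det T\neq0$ and that all exponents are at most $1$. Fix a root, with its matrices $\alpha,\kappa,J,\sigma,\ell$, and put $B=\ell\ph(J)^{-1}$. Then $B$ is integral, and we must show that $B\equiv0\pmod\gm$.

\smallskip
\emph{Step 1: a family in the leaf.} Choose a coefficient field $k\subset\Ob$. Let $k_1$ be a separable closure of the rational function field $k(z_1,\dots,z_g)$. The ring $\cO_L=\Ob\widehat\otimes_kk_1$ is the valuation ring of a complete field $L$ with residue field $k_1$. Put
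\[J_z=J+\diag(z_1,\dots,z_g),\qquad\sigma_z=\sigma\,\ph(J)^{-1}\ph(J_z).\]
Both lie in $\GL_g(\cO_L)$, and $J_z$ commutes with $\alpha$. Since $\cO_L$ is strictly henselian, Lang's theorem gives $\kappa_z\in\GL_g(\cO_L)$ with $\kappa_z^{-\tr}\ph(\kappa_z)^{-1}=\sigma_z$. Put $\Gamma_z=\alpha\kappa_z$ and $T_z=\Gamma_z^\tr J_z\Gamma_z$. The matrix $\ell$ attached to $\Gamma_z$ is $B\ph(J_z)$. For $h=\kappa_z^\tr J_z$ we find
\[h^{-1}T_z\,\ph(h)=\alpha^2\sigma_z^{-\tr}\ph(J_z)=\alpha^2\sigma^{-\tr}\ph(J).\]
The same computation with $\kappa^\tr J$ takes $T$ to the same matrix. So $T_z$ and $T$ define isomorphic operators. Over an algebraically closed valued field, so does any unit multiple of $T_z$.

Let $\cR=L\langle\mu^{\pm1}\rangle$, and let $S$ be the completed perfection of $\cO_L\langle\mu^{\pm1}\rangle$. Then $S/\gm S=\bar k_1[\mu^{\pm1/p^\infty}]$. Apply Lemma~\ref{lem:isotrivial} to the reduction of $T_z$, obtaining $P_0$ and $m\neq0$, and put $T'=\mu^mT_z$. A frame of $M(P_0)$ gives a frame of $M_{T'}$ modulo $\gm S$. It lifts to $S$ by Lemma~\ref{lem:frames}, and the matrix of the lift is congruent to that of $P_0$. By Lemma~\ref{lem:family}, $M_{T'}$ comes from an $S$-point of $X$. By the previous paragraph, $\cM(S)$ maps into the leaf of $P$.

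The given section therefore yields a Lagrangian local subsystem over $S[1/u]$. This descends to $\cR$. We obtain a Lagrangian direct summand $D$ of the $\cR$-module $M_{T'}$ with $\ph^*D\cong D$.

\smallskip
\emph{Step 2: the equation of $D$.} Let $E$ be the fraction field of $\cR$, with its Gauss valuation. Its residue field is $k_1(\mu)$. The derivations $\partial_j=\partial/\partial z_j$ of $k_1$ extend to derivations of $E$ that kill $C^\flat$ and $\mu$ and do not decrease valuations. They kill $\sigma_z$ and $\ph(\kappa_z)$, hence also $\kappa_z$. So
\[\partial_jT'=\mu^m\Gamma_z^\tr e_{jj}\Gamma_z,\]
where $e_{jj}$ is the elementary diagonal matrix.

As $\cR$ is a principal ideal domain, $D$ has a basis $d=(\ph f)b_1-fb_2$. We have $\ph(d)=dc$ with $c\in\GL_g(\cR)$, that is,
\[b_1c=T'\ph(b_1)-\ph(b_2),\qquad b_2c=u\,\ph(b_1).\]
We claim that $\det b_1\ne0$. Suppose that $b_1cv=0$ with $v\in E^g$. Differentiating gives
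\[u^{-1}(\partial_jT')\,b_2cv+b_1c\,\partial_jv=0.\]
Multiply on the left by $(b_2cv)^\tr$. Since $D$ is Lagrangian we have $b_2^\tr b_1=b_1^\tr b_2$, so the second term vanishes. The first term is then a nonzero multiple of the square of the $j$-th coordinate of $\Gamma_zb_2cv$. Hence $b_2cv=0$. Thus $dcv=0$, and $v=0$, proving the claim.

It follows that $y=b_2b_1^{-1}$ is a symmetric solution of \eqref{eq:model} for $T'$, and that
\[\det y=u^g(\det b_1)^{p-1}/\det c\ \in\ \cR.\]
Write $uy^{-1}=\mu^m\Gamma_z^\tr\xi\Gamma_z$. Then $\xi\in\Sym_g(E)$ satisfies
\begin{equation}\label{eq:key}
\xi+\mu^{-m(p+1)}B\,\ph(J_z\xi^{-1}J_z)\,B^\tr=J_z,\qquad 1/\det\xi\in\cR.
\end{equation}

\smallskip
\emph{Step 3: integrality.} Differentiating \eqref{eq:key} gives $\partial_j\xi=e_{jj}$. For $I\subseteq\{1,\dots,g\}$, let $\xi_I$ be the principal submatrix indexed by $I$. Then
\begin{equation}\label{eq:minors}
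\Big(\prod_{j\in I}\partial_j\Big)\det\xi=\det\xi_{I^c}.
\end{equation}
So every principal minor $\det\xi_{I^c}/\det\xi$ of $\xi^{-1}$ is integral. The entries of a symmetric matrix are integral over the ring generated by its principal minors of sizes $1$ and $2$. Hence $\xi^{-1}$ is integral, and by \eqref{eq:key} so is $\xi$. That is, $\xi\in\GL_g(\cO_E)$.

\smallskip
\emph{Step 4: reduction.} Denote reduction to $k_1(\mu)$ by a bar. By \eqref{eq:key}, $1/\det\bar\xi$ is a Laurent polynomial in $\mu$, so $\det\bar\xi$ has no zeros outside $\mu=0,\infty$. It does not vanish at these two points either, because $\partial_1\cdots\partial_g\det\bar\xi=1$ and the $\partial_j$ act coefficientwise on Laurent expansions. Therefore $\det\bar\xi\in k_1$. By \eqref{eq:minors}, all principal minors of $\bar\xi$ lie in $k_1$, and hence so do all its entries.

Since $m\ne0$, comparing powers of $\mu$ in \eqref{eq:key} now gives $\bar\xi=\bar J_z$ and $\bar B\ph(\bar J_z)\bar B^\tr=0$. The matrices $\bar B$ and $\bar J$ have entries in $k$, and the coefficient of $z_j^p$ in the $(i,i)$ entry of the last equation is $\bar B_{ij}^2$. Thus $\bar B=0$, which means that $\nu_\gX(P)<p/(p+1)$.

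Finally, at a geometric point over the Gauss point of $\cR$, the matrix $\mu^m\xi$ is a solution of \eqref{eq:xi} for $T'$ that is integral with integral inverse. By Proposition~\ref{prop:exist}, the section agrees with $\gs$ there.
\end{proof}

\begin{proof}[Proof of Theorem A]
The set $\Xcan$ is a Hasse--Witt domain by its definition. It is connected by Proposition~\ref{prop:connected}, and carries a section by Corollary~\ref{cor:section}. Any section over it agrees with $\gs$ at one geometric point by Proposition~\ref{prop:leaf}, hence everywhere. The same proposition gives the assertion about leaves. A connected domain that meets $\Xcan$ and is not contained in it has a point with $\nu_\gX=p/(p+1)$, by continuity. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem C]
We take $C=\CC_p$. The decomposition $\FF_p^{2g}=(\FF_p^2)^g$ embeds $(\PP^1)^g$ in $\Gr$. Let $D_0=(\infty,\dots,\infty)$, and let $\Delta$ be the set of $\gamma\in\GL_{2g}(\FF_p)$ with $\gamma D_0\ne D_0$. For $c\in\overline\FF_p^{\,g}$, let $Z_c$ be the curve consisting of $D_0$ and the points $c+s=(c_1+s,\dots,c_g+s)$. Call $c$ \emph{general} if no $c_i$ lies in $\FF_{p^2}$, if $c_1-c_2\notin\FF_p$, and if $\gamma c\notin Z_c$ for all $\gamma\in\Delta$. Then $D_0$ is the only $\FF_p$-point of $Z_c$.

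The general $c$ contain a dense open set. By constructibility it is enough to check the last condition for algebraically independent $c_i$. Write $\gamma\in\Delta$ in $g\times g$ blocks $\gamma^1,\dots,\gamma^4$, so that $\gamma^3\ne0$. Clearly $\gamma c\neq D_0$. The equation $\gamma c=c+s$ reads
\[\gamma^1_{ij}c_j+\gamma^2_{ij}=(c_i+s)(\gamma^3_{ij}c_j+\gamma^4_{ij})\qquad\text{for all }i,j.\]
As $\gamma$ is invertible, each $c_i+s$ is then a rational function of a single $c_j$. For some $i$ this function is finite at $c_j=\infty$, since $\gamma^3\neq0$. For $i'\ne i$, the difference $c_i-c_{i'}$ would then have a pole along at most one divisor $c_j=\infty$, which is absurd.

Fix a general $c$. For $\gamma\in\Delta$, the irreducible curves $Z_c$ and $\gamma^{-1}Z_c$ have different rational points, so they meet in a finite set. Let $\Sigma$ be the disc $\val(s)\ge-1$ over $C^\flat$, minus the finitely many residue discs of those $\bar s\in\overline\FF_p$ for which $c+\bar s$ lies on some $\gamma^{-1}Z_c$ or has a coordinate in $\FF_{p^2}$. It is a connected affinoid containing $s=0$. Put $\zeta_i=c_i+s$, choose $\beta\in C^\flat$ with $\beta^{p-1}=u^{-1}$, and consider the finite \'etale covering of $\Sigma$ given by
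\[\beta\,b_i^{p+1}(\zeta_i-\zeta_i^p)=u,\qquad i=1,\dots,g.\]
Choose a point over $s=0$, and let $S$ be the completed perfection of the ring of power-bounded functions on its connected component.

Give each summand of $(S[1/u]^2)^g$ the standard Frobenius and the pairing $\beta\det$. The vectors $\ph f_i=b_i(\zeta_i,1)$ define a frame $f$. Its matrix is $T=\diag(T_i)$, where
\[T_i^p=u^{-1}\langle\ph f_i,\ph^3f_i\rangle=b_i^{p^2-p}\,\frac{\zeta_i-\zeta_i^{p^2}}{\zeta_i-\zeta_i^p}.\]
With $r=\max\{0,-\val(s)\}\in[0,1]$, this gives
\[\val(T_i)=\frac{p-(p-1)r}{p+1}.\]
In particular $T\equiv0\pmod{\gm S}$. Lemmas~\ref{lem:frames}--\ref{lem:isotrivial} provide a point $P\in X(\cO_C)$ whose matrix is the value of $T$ at the chosen point, and then an $S$-point through $P$ with module $M_T$. This family lies in $\gX'$, and it comes with a trivialization $\iota$ of $\VV$ such that $\iota[W]=c+s$.

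The constant Lagrangian $D_0$ lifts the family to $\gY$. By the choice of $\Sigma$, the lift lies in $\cV_{Z_c}$. Where $r>0$, it lies in the image of $\gs$. So the connected component of $\cV_{Z_c}$ that contains the image of $\gs$ also contains the point $(P,H_1)$ with $\iota H_1^\perp=D_0$. By Proposition~\ref{prop:open}, $\gs$ extends to a connected open set containing $P$, with value $H_1$ at $P$.

Now choose $c$ so that $c'=(-1/c_i)_i$ is general as well. Let $\tau$ act on each summand by $(v_1,v_2)\mapsto(-v_2,v_1)$. In the trivialization $\tau\iota$, the frame at $P$ is given by $\ph f_i=b_ic_i(c_i',1)$. So the construction applies to $c'$ with the same point $P$. It gives a second extension, whose value $H_2$ at $P$ satisfies $\iota H_2^\perp=\tau^{-1}D_0\ne D_0$. A section on a set containing both domains would restrict to both extensions, by connectedness, and this is impossible.
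\end{proof}

\section{The involution}\label{sec:inv}

\noindent Here we prove Theorem B. The level structure on $A/H$ is transported from $A$ and made symplectic by a fixed diagonal matrix. So $w^2$ changes only the level structure, which plays no role below.

For a geometric point $Q=(P,H)$ of $\gY$, put $M=M(P)$ and
\[D(Q)=M\cap(H^\perp\otimes C^\flat),\qquad\nu_\gY(Q)=\nu\big(D(Q)/uD(Q),\ph\big).\]
By Lemma~\ref{lem:frames} we can choose a frame such that $D(Q)$ has the basis $\ph f-fy$ with $y$ integral. Then \eqref{eq:model} holds, and $\ph$ acts by $x$ on $D(Q)$ and by $y$ on $M/D(Q)$. Since $yx=u$, both matrices have exponents at most $1$.

\begin{lem}\label{lem:swap}
We have $D(Q^w)\cong M/D(Q)$ and $\omega_H\cong\operatorname{coker}(y)$. In particular $\nu_\gY(Q)=\rho(x)$ and $\nu_\gY(Q^w)=\rho(y)$.
\end{lem}

\begin{proof}
Let $\MM$ and $\MM'$ be the modules of $A$ and $A/H$, so that $p\MM\subset\MM'\subset\MM$. Multiplication by $p$ embeds $\MM/\MM'$ in $\MM'/p\MM'$, so $\MM/\MM'$ has no $u$-torsion. Thus $\MM'/p\MM$ is saturated in $M$, and it equals $D(Q)$ by Theorem~\ref{thm:D}(3). Applying this to $Q^w$ gives
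\[D(Q^w)=p\MM/p\MM'\cong\MM/\MM'=M/D(Q).\]
By Theorem~\ref{thm:D}(2), $\omega_H=\MM/(\ph(\MM)+\MM')$. This is the cokernel of $\ph$ on $M/D(Q)$. The last assertion follows from Lemma~\ref{lem:rho}(1).
\end{proof}

\begin{lem}\label{lem:nuY}
\begin{enumerate}
\item $Q$ is canonical if and only if $\nu_\gY(Q)<p/(p+1)$. In that case $\nu_\gX(P)=\nu_\gY(Q)$, and $x$ has the same exponents as $P$.
\item $Q$ is anti-canonical if and only if $\nu_\gY(Q^w)<1/(p+1)$. In that case $\nu_\gX(P)=p\,\nu_\gY(Q^w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $Q$ is canonical, all the assertions follow from Proposition~\ref{prop:exist} and Lemma~\ref{lem:rho}(2). Conversely, suppose that $\rho(x)<p/(p+1)$, and write $x=\Gamma^\tr J\Gamma$ with $\Gamma$ a root of $x$. Then
\[T=\Gamma^\tr\big(J+\ell\ph(J)^{-1}\ell^\tr\big)\Gamma,\qquad\ell\equiv0\pmod\gm.\]
By Lemma~\ref{lem:rho}(2), $\rho(T)=\rho(x)$ and $T$ has a root $n\Gamma$. For this root, $x$ corresponds to $\xi=n^{-\tr}Jn^{-1}\in\GL_g(\Ob)$. So $Q$ is canonical by Proposition~\ref{prop:exist}.

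(2) For any $\Gamma\in\GL_g(C^\flat)$, put $\ell_1=u^{1/2}\Gamma^{-\tr}\ph(\Gamma)^{-1}$. If $y=\Gamma^\tr\eta\Gamma$, then \eqref{eq:model} reads
\begin{equation}\label{eq:anti}
T=\ph(\Gamma)^\tr\big(\ph(\eta)+\ell_1^\tr\eta^{-1}\ell_1\big)\ph(\Gamma).
\end{equation}
Suppose that $\rho(y)<1/(p+1)$, and take $\Gamma$ to be a root of $y$. Then $\ell_1\equiv0\pmod\gm$. By Lemma~\ref{lem:rho}(2), $\rho(T)=p\rho(y)<p/(p+1)$, and $T$ has a root $n\ph(\Gamma)$. The canonical solution of \eqref{eq:model} is therefore
\[x_0=\ph(\Gamma)^\tr\xi_0\,\ph(\Gamma),\qquad y_0=\Gamma^\tr\ell_1\xi_0^{-1}\ell_1^\tr\Gamma,\]
for some $\xi_0\in\GL_g(\Ob)$. Hence $\det(y-y_0)\ne0$, which says that $Q$ is anti-canonical.

For the converse we count. Let $\rho(T)<p/(p+1)$, and choose $\Gamma$ so that $\ph(\Gamma)$ is a root of $T$, with matrix $J$. Again $\ell_1\equiv0\pmod\gm$. The map $\eta\mapsto\ph(\eta)+\ell_1^\tr\eta^{-1}\ell_1$ is an endomorphism of the formal $\Ob$-scheme of invertible symmetric matrices. It lifts relative Frobenius, so it is finite flat of degree $p^{g(g+1)/2}$. Its differential is $d\eta\mapsto-\ell_1^\tr\eta^{-1}(d\eta)\eta^{-1}\ell_1$, so it is \'etale on the generic fibre.

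Thus \eqref{eq:anti} has $p^{g(g+1)/2}$ symmetric solutions $\eta\in\GL_g(\Ob)$. Each satisfies $\ph(\eta)\equiv J$, so it gives an integral $y$ with $\rho(y)=\rho(T)/p<1/(p+1)$. These points are anti-canonical by the first part. A Lagrangian in $\FF_p^{2g}$ has exactly $p^{g(g+1)/2}$ Lagrangian complements, so there are no other anti-canonical points over $P$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) By Lemma~\ref{lem:nuY}(1), the exponents of $y=ux^{-1}$ are the $1-a_i$. Lemma~\ref{lem:swap} then gives $\omega_H$. It follows that the differential of $A\to A/H$ vanishes modulo $p^{1-a(P)}$. Modulo this element the isogeny therefore kills the kernel of Frobenius, which has the same order as $H$.

(2) We have $\nu_\gY(Q)=\nu_\gX(P)$ by Lemma~\ref{lem:nuY}(1). Apply Lemma~\ref{lem:nuY}(2) to $Q^w$.

(3) We have $\nu_\gY(Q^w)=\nu_\gX(P)/p$ by Lemma~\ref{lem:nuY}(2). Apply Lemma~\ref{lem:nuY}(1) to $Q^w$.
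\end{proof}

\section{Applications}\label{sec:app}

\subsection{Comparison with earlier regions}
By \eqref{eq:compare}, our region contains the locus $\Hdg<p/(p+1)$. There, Hattori's subgroup is the unique one that reduces to the kernel of Frobenius modulo $p^{1-\Hdg}$ \cite[\S3]{Ha2}. By Theorem B(1) it agrees with ours.

Suppose next that $\cH=\bigoplus\cH_i$ and that $F\cH_i\subseteq\cH_{\tau(i)}$ for a permutation $\tau$. Then in \eqref{eq:nu} it is enough to take $v\in\cH_i$ and $\lambda\in\cH_i^\vee$ with the same $i$. Indeed, given $v,\lambda$ with $\val\lambda(v)<1$, choose $i$ with $\val\lambda_i(v_i)\le\val\lambda(v)$. Write $v_i=sv'$ and $\lambda_i=t\lambda'$ with $v',\lambda'$ primitive. Then
\[\val(Fv)\le p\val(s)+\val(Fv'),\qquad\val(\lambda\circ F)\le\val(t)+\val(\lambda'\circ F),\]
so the pair $(v',\lambda')$ gives at least as large a value as $(v,\lambda)$.

In particular, $\nu$ of a product is the maximum of $\nu$ over the factors. Now let $A$ have real multiplication by the integers of a totally real field of degree $g$ in which $p$ is unramified. Then $\cH$ is a sum of lines $\cH_\beta$ indexed by the embeddings of that field. The operator $F$ maps $\cH_{\beta^-}$ to $\cH_\beta$ by the partial Hasse invariant $h_\beta$, where $\beta^-$ is the Frobenius predecessor of $\beta$. Therefore
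\[(p+1)\,\nu_\gX(P)=\max_\beta\{\val(h_\beta)+p\val(h_{\beta^-})\}.\]
The condition $\nu_\gX<p/(p+1)$ is thus the system of inequalities of \cite{GK2}.

\subsection{Higher level}

\begin{cor}
Let $n\geq1$. Over $\gX[0,p^{2-n}/(p+1))$ one can divide $n$ times in succession by the canonical subgroup. The kernel $H_n$ of the resulting isogeny is \'etale locally isomorphic to $(\ZZ/p^n\ZZ)^g$.
\end{cor}

\begin{proof}
Let $A=A_0\to A_1\to\cdots$ be the successive quotients. By Theorem B(2), $\nu_\gX(A_i)=p^i\nu_\gX(A)<p/(p+1)$ for $i\le n-1$, so $A_n$ is defined. Moreover, the image of $A_{i-1}[p]$ in $A_i$ is anti-canonical for $1\le i\le n-1$. By induction, the image of $A[p](C)$ in $A_n$ has order $p^g$. So $H_n(C)$ is killed by $p^n$, has order $p^{ng}$, and has $p$-torsion of order $p^g$.
\end{proof}

\subsection{Groups without a polarization}
Lemma~\ref{lem:period} and the proof of Proposition~\ref{prop:exist} use only the principally polarized $p$-divisible group of $P$. Let $G$ be any $p$-divisible group over $\cO_C$ such that the Hasse--Witt operators of $G$ and $G^\vee$ both have $\nu<p/(p+1)$. These results then apply to $G\times G^\vee$, and show that its subspace $\overline W$ is rational over $\FF_p$. We may compute $\overline W$ with a lift that is a direct sum, so the summand belonging to $G$ is rational too. Its annihilator defines a canonical subgroup of $G[p]$ of order $p^{\dim G}$. We make no claim of maximality in this unpolarized setting.

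\begin{thebibliography}{99}

\bibitem{AM} A. Abbes and A. Mokrane, \emph{Sous-groupes canoniques et cycles \'evanescents $p$-adiques pour les vari\'et\'es ab\'eliennes}, Publ. Math. IH\'ES \textbf{99} (2004).

\bibitem{AG} F. Andreatta and C. Gasbarri, \emph{The canonical subgroup for families of abelian varieties}, Compos. Math. \textbf{143} (2007).

\bibitem{ALB} J. Ansch\"utz and A.-C. Le Bras, \emph{Prismatic Dieudonn\'e theory}, Forum Math. Pi \textbf{11} (2023).

\bibitem{Ber} V. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES \textbf{78} (1993).

\bibitem{BS} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022).

\bibitem{CHJ} P. Chojecki, D. Hansen and C. Johansson, \emph{Overconvergent modular forms and perfectoid Shimura curves}, Doc. Math. \textbf{22} (2017).

\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

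\bibitem{Far} L. Fargues, \emph{La filtration canonique des points de torsion des groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011).

\bibitem{GK1} E. Z. Goren and P. L Kassaei, \emph{The canonical subgroup: a ``subgroup-free'' approach}, Comment. Math. Helv. \textbf{81} (2006), 617--641.

\bibitem{GK2} E. Z. Goren and P. L Kassaei, \emph{Canonical subgroups over Hilbert modular varieties}, J. Reine Angew. Math. \textbf{670} (2012); arXiv:0905.2383.

\bibitem{Ha1} S. Hattori, \emph{Canonical subgroups via Breuil--Kisin modules}, Math. Z. \textbf{274} (2013); arXiv:1012.1110.

\bibitem{Ha2} S. Hattori, \emph{Canonical subgroups via Breuil--Kisin modules for $p=2$}, J. Number Theory \textbf{137} (2014); arXiv:1109.4212.

\bibitem{Katz} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. \textbf{350}, Springer, 1973.

\bibitem{KL} K. Kedlaya and R. Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque \textbf{371} (2015).

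\bibitem{Nath} A. Nath, \emph{Canonical subgroups and perfectoid Shimura varieties}, preprint (2026), arXiv:2612.42188.

\bibitem{Oort} F. Oort, \emph{A stratification of a moduli space of abelian varieties}, in: Moduli of abelian varieties, Progr. Math. \textbf{195}, Birkh\"auser, 2001.

\bibitem{Sch} P. Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015).

\bibitem{SW1} P. Scholze and J. Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. \textbf{1} (2013).

\bibitem{SW2} P. Scholze and J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. \textbf{207}, Princeton, 2020.

\bibitem{Tian} Y. Tian, \emph{Canonical subgroups of Barsotti--Tate groups}, Ann. of Math. \textbf{172} (2010).

\end{thebibliography}

\end{document}
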